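\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\n}{\nabla}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[A Resolvent Approach to CRT]{A Resolvent Approach to Constant Rank Theorems for Curvature Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
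We give a short proof of the non-homogeneous constant rank theorem of Bryan, Ivaki and Scheuer for a non-negative Codazzi tensor $\al$. The functions $u_\ep=\ep^2\tr(\al+\ep g)^{-2}$ are as smooth as $\al$ and decrease to $\dim\ker\al$ as $\ep\downarrow0$. We show that they satisfy uniformly elliptic inequalities $L_\ep u_\ep\geq -C$, with $C$ independent of $\ep$. A Hopf barrier then shows that their integer-valued limit is constant. No eigenvalue is differentiated, and neither viscosity solutions nor an induction are needed.
\end{abstract}

\maketitle

\section{Introduction}

We present a resolvent approach to constant rank theorems (CRT). These theorems assert that the kernel of a non-negative symmetric tensor $\al$, which solves a suitable elliptic equation, has the same dimension at every point. The usual proofs apply the strong maximum principle to a function of the small eigenvalues, and most of the labour goes into differentiating that function. Our aim is to show that one can work with the dimension of the kernel itself. It is approximated by means of
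\[
P=\ep(\al+\ep g)^{-1},\qquad 0<\ep\leq1,
\]
which converges pointwise to the orthogonal projection onto $\ker\al$ and is differentiated like any other matrix inverse. The idea is already visible in the Christoffel problem. Semi-colons denote covariant derivatives, and we use $g$ to identify symmetric $2$-tensors with endomorphisms.

\begin{thm}[{\cite[Thm.~1.2]{GM}, case $k=1$}]\label{christoffel}
On the round sphere $(\bbS^n,g,\n)$, $n\geq2$, let $s$ and $\phi$ be smooth positive functions with
\[
r:=\n^2s+sg\geq0,\qquad \tr r=\phi,\qquad \n^2\phi^{-1}+\phi^{-1}g\geq0.
\]
Then $r>0$.
\end{thm}

\begin{proof}
Diagonalize $r$ at a point, with eigenvalues $\la_a$, and put $\mu_a=\la_a+\ep$. Since $\n r$ is totally symmetric, the Cauchy--Schwarz inequality gives
\[
(\phi_{;a})^2=\Big(\sum_j r_{aj;j}\Big)^2\leq(\phi+n\ep)\sum_{i,j}\frac{(r_{aj;i})^2}{\mu_j}.
\]
Commuting derivatives and using the condition on $\phi$, we find
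\[
(\Delta r)_{aa}=\phi_{;aa}-\phi+n\la_a\leq\frac{2(\phi_{;a})^2}{\phi}+n\la_a\leq2\sum_{i,j}\frac{(r_{aj;i})^2}{\mu_j}+C\mu_a,
\]
with $C$ independent of $\ep$. Hence $P=\ep(r+\ep g)^{-1}$ satisfies
\[
(\Delta P)_{aa}=\frac{\ep}{\mu_a^2}\Big(2\sum_{i,j}\frac{(r_{aj;i})^2}{\mu_j}-(\Delta r)_{aa}\Big)\geq-C\frac{\ep}{\mu_a}\geq-C.
\]
So $\Delta\tr P\geq-nC$, while $\tr P$ decreases to $\dim\ker r$ as $\ep\downarrow0$. By the elementary Lemma~\ref{integer} below, such an integer-valued limit is constant. It is zero at a minimum point of $s$.
\end{proof}

For a general equation the argument has one new feature: the inequality for $P$ contains a term of size $\abs{\n P}$. We absorb it by using $\tr P^2$ in place of $\tr P$.

Recall that a symmetric $2$-tensor $\al$ is \emph{Codazzi} if $\n\al$ is totally symmetric. The model result for such tensors is due to Caffarelli, Guan and Ma. We quote it in the form given in \cite{BIS}; the terminology is explained in Definition~\ref{def:F}.

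\begin{thm}[Homogeneous CRT, {\cite[Thm.~1.4]{CGM}}]\label{homogeneous}
Let $\Psi\in C^\infty(\Ga)$ be a positive, strictly elliptic, inverse concave curvature function, homogeneous of degree one. On a connected Riemannian manifold $(M^n,g,\n)$, $n\geq2$, let $\al\geq0$ be a Codazzi tensor with eigenvalues in $\Ga$ and $\Psi(\al)=f\in C^\infty(M)$. If
\[
\n^2f^{-1}+\tau f^{-1}g\geq0,
\]
where $\tau(x)$ is the least sectional curvature at $x$, then the rank of $\al$ is constant.
\end{thm}

Bryan, Ivaki and Scheuer \cite{BIS} extended this to operators that need not be homogeneous and may depend on the point. The next two definitions are theirs.

\begin{defn}\label{def:F}
Let $\Ga\subset\bbR^n$ be an open, convex, symmetric cone containing the positive cone $\Ga_+$. A \emph{pointwise curvature function} on $(M^n,g)$ is a function $F\in C^\infty(\Ga\times M)$ that is symmetric in its first $n$ arguments. Evaluating it on eigenvalues gives a smooth function $F(\be,x)$ of a symmetric matrix $\be$ and a point $x$, cf.~\cite{Sch}. We apply it to symmetric $2$-tensors through their matrices in orthonormal frames. We write
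\[
F^{ij}=\frac{\partial F}{\partial\be_{ij}},\qquad F^{ij,kl}=\frac{\partial^2F}{\partial\be_{ij}\partial\be_{kl}},
\]
and $D_x$, $D^2_{xx}$ for covariant derivatives in $x$ with the matrix held fixed. The function $F$ is \emph{strictly elliptic} if $(F^{ij})$ is positive definite, and \emph{inverse concave} if $\la\mapsto-F(\la_1^{-1},\dots,\la_n^{-1},x)$ is concave on $\Ga_+$.
\end{defn}

Repeated upper and lower indices are summed. The sign of the curvature tensor is such that, in an orthonormal basis,
\[
K_{ij}:=\Rm(e_i,e_j,e_i,e_j)
\]
is the sectional curvature for $i\neq j$. Note that $(F^{ij})$ is diagonal whenever $\be$ is, because $F$ is invariant under each reflection $e_i\mapsto-e_i$.

\begin{defn}\label{def:Phi}
Let $\Phi$ be a $(4,0)$-tensor depending smoothly on the arguments of $F$.
\begin{enumerate}
\item[(i)] $F$ is \emph{$\Phi$-inverse concave} if at every $\be>0$, with inverse $\tilde\be$, and for every symmetric $\eta$,
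\begin{equation}\label{concavity}
F^{ij,kl}\eta_{ij}\eta_{kl}+2F^{ik}\tilde\be^{jl}\eta_{ij}\eta_{kl}\geq\Phi^{ij,kl}\eta_{ij}\eta_{kl}.
\end{equation}
\item[(ii)] If $\al$ has eigenvalues $(\la_i)\in\Ga$ and orthonormal eigenvectors $(e_i)$, then
\begin{align*}
\om_F(\al)(\eta,v):={}&\Phi^{ij,kl}\eta_{ij}\eta_{kl}+D^2_{xx}F(v,v)+2D_{x^k}F^{ij}\eta_{ij}v^k\\
&+\sum_iF^{ii}\la_i\Rm(e_i,v,e_i,v),
\end{align*}
with all coefficients evaluated at $\al$. The last sum is the term written $\tr_g\Rm(\al^\sharp,v,D_{\al^\sharp}F,v)$ in \cite{BIS}.
\end{enumerate}
\end{defn}

The result we prove is the main theorem of \cite{BIS}.

\begin{thm}[Non-homogeneous CRT, \cite{BIS}]\label{CRT}
Let $F\in C^\infty(\Ga\times M)$ be a strictly elliptic, $\Phi$-inverse concave pointwise curvature function on a connected Riemannian manifold $(M,g,\n)$. Let $\al\geq0$ be a Codazzi tensor of class $C^2$, with eigenvalues in $\Ga$, that solves $F(\al,\cdot)=0$. Assume that each $\Om\Subset M$ admits a constant $c>0$ with
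\begin{equation}\label{hypothesis}
\om_F(\al)(\n_v\al,v)\geq-c\big(\al(v,v)+\abs{\n\al(v,v)}\big)
\end{equation}
for every eigenvector $v$ of $\al$ at a point of $\Om$. Then the rank of $\al$ is constant on $M$.
\end{thm}

Here $\n\al(v,v)$ is the one-form $X\mapsto(\n_X\al)(v,v)$.

The subject began with the work of Caffarelli and Friedman \cite{CF} on semilinear equations in the plane, extended to all dimensions by Korevaar and Lewis \cite{KL}. Guan and Ma \cite{GM} brought it to the Christoffel--Minkowski problem. General fully nonlinear equations were treated in \cite{CGM,BG}, under the inverse convexity condition of Alvarez, Lasry and Lions \cite{ALL}, with test functions built from elementary symmetric polynomials. Sz\'ekelyhidi and Weinkove \cite{SW1,SW2} replaced these by weighted sums $Q_k$ of the lowest eigenvalues, and dealt with their lack of smoothness by approximation or by semi-concavity. The proof in \cite{BIS} extends a lemma of Brendle, Choi and Daskalopoulos \cite{BCD} to obtain viscosity inequalities for sums of eigenvalues, and then proceeds by induction. A similar proof for Hessian equations was found by Ogden and Yuan \cite{OY}.

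Several of our ingredients come from these works. That inverse concavity makes $\al^{-1}$ a subsolution when $\al>0$ is well known from the Legendre transform. It is explained in \cite{OY}, where the shifted inverse $(\n^2w+mI)^{-1}$ is also used with a fixed $m$, and where the degenerate case is left to the methods above. The perturbation $\al+\ep g$ appears in \cite{BG,BIS}, and the differentiated equation \eqref{identity} is the one used in \cite{BIS}. Absorbing gradient terms by a nonlinear function, uniformly in a parameter, is done in \cite{SW2} with $\sum_k(Q_k+\ep)^{1/2}$. The barrier in Lemma~\ref{integer} is Hopf's, see \cite[\S3.2]{GT}. What we have not found elsewhere is the estimate for $\tr P^2$ and the passage to its integer-valued limit. These two steps replace the eigenvalue perturbation lemmas, the splitting of $\n\al$ into blocks, the induction and the strong maximum principle for viscosity solutions.

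Section~\ref{sec:applications} recalls how Theorem~\ref{CRT} is applied. Section~\ref{sec:resolvent} contains its complete proof and can be read independently of Section~\ref{sec:applications}.

\section{Applications}\label{sec:applications}

The deductions in this section follow \cite{BIS}. They are included to show how \eqref{hypothesis} is verified in practice.

\begin{proof}[Proof of Theorem~\ref{homogeneous}]
At $\be>0$, inverse concavity means that
\[
Q(\eta):=\Psi^{ij,kl}\eta_{ij}\eta_{kl}+2\Psi^{ik}\tilde\be^{jl}\eta_{ij}\eta_{kl}\geq0
\]
for all symmetric $\eta$; see \cite{And}. By homogeneity,
\[
0\leq Q(\eta-t\be)=Q(\eta)-4t\Psi^{ij}\eta_{ij}+2t^2\Psi .
\]
Minimizing in $t$ shows that $F=\Psi-f$ satisfies \eqref{concavity} with $\Phi^{ij,kl}=2\Psi^{-1}\Psi^{ij}\Psi^{kl}$. In an orthonormal eigenbasis of $\al$ we have $\Psi^{ij}\al_{ij;a}=f_{;a}$ and $\sum_i\Psi^{ii}\la_i=f$. Therefore
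\begin{align*}
\om_F(\al)(\n_{e_a}\al,e_a)&\geq2f^{-1}(f_{;a})^2-f_{;aa}+\tau\sum_{i\neq a}\Psi^{ii}\la_i\\
&=f^2\big((f^{-1})_{;aa}+\tau f^{-1}\big)-\tau\Psi^{aa}\la_a\geq-c\la_a
\end{align*}
on any $\Om\Subset M$, and Theorem~\ref{CRT} applies.
\end{proof}

\begin{cor}[Christoffel--Minkowski problem, \cite{GM}]
Let $1\leq k\leq n-1$ and let $s,\phi$ be smooth positive functions on $\bbS^n$. If
\[
r:=\n^2s+sg\geq0,\qquad\sigma_k(r)=\phi,\qquad\n^2\phi^{-1/k}+\phi^{-1/k}g\geq0,
\]
then $r>0$.
\end{cor}

\begin{proof}
The tensor $r$ is Codazzi and its eigenvalues lie in the $k$-th G\aa rding cone. On this cone $\Psi=\sigma_k^{1/k}$ has the properties required in Theorem~\ref{homogeneous}, cf.~\cite{And}. So $r$ has constant rank, and the rank is $n$ where $s$ is smallest.
\end{proof}

The other applications in \cite[\S2]{BIS} concern $L_p$-Christoffel--Minkowski equations, sums $\sum_k\psi_k\sigma_k$ and hypersurfaces of space forms. They use only the statement of Theorem~\ref{CRT}, so the proof below serves for them as well.

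\section{A Resolvent Approach}\label{sec:resolvent}

We begin with the maximum principle. An inequality $Lu\geq-C$ does not prevent interior maxima. But near a jump there is room for a barrier $\psi$ with $L\psi$ as large as we like, so the constant $C$ does no harm.

\begin{lemma}\label{integer}
Let $(M,g,\n)$ be connected. Suppose that $u_\ep\in C^2(M)$, $0<\ep\leq1$, decrease pointwise as $\ep\downarrow0$ to a function $N\colon M\to\{0,1,\dots,n\}$. Let $L_\ep=a_\ep^{ij}\n_i\n_j$, and suppose that each $\Om\Subset M$ admits $\theta,C>0$, independent of $\ep$, such that
\[
\theta g^{-1}\leq(a_\ep^{ij})\leq\theta^{-1}g^{-1},\qquad L_\ep u_\ep\geq-C\qquad\text{in }\Om.
\]
Then $N$ is constant.
\end{lemma}

\begin{proof}
Let $k=\max N$. The set $Z=\{N=k\}=\bigcap_\ep\{u_\ep\geq k\}$ is closed and non-empty. Suppose $Z\neq M$, and take a coordinate ball $\Om\Subset M$ centred at a boundary point of $Z$. Choose $y\in\Om\setminus Z$ close to the centre, so that there is a point $z\in Z\cap\Om$ nearest to $y$ in these coordinates. The function
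\[
\rho(x)=\abs{z-y}^2-\abs{x-y}^2-\abs{x-z}^2
\]
satisfies $\rho(z)=0$ and $\n\rho(z)\neq0$, and it is negative at all other points of $Z\cap\Om$. For $\kappa>0$ and $\psi=e^{\kappa\rho}-1$ we have
\[
L_\ep\psi\geq e^{\kappa\rho}\big(\theta\kappa^2\abs{\n\rho}^2-n\theta^{-1}\kappa\abs{\n^2\rho}\big).
\]
Fix $\kappa$ so that the right side exceeds $C$ at $z$. Then fix a closed ball $B\subset\Om$ centred at $z$ on which $\psi<1$ and $L_\ep\psi>C$ for all $\ep$.

On $\partial B$ we have $N+\psi<k$. Indeed, $\psi<0$ on $\partial B\cap Z$, and $N\leq k-1$ outside $Z$. Thus the open sets $\{u_\ep+\psi<k\}$ cover the compact set $\partial B$. They increase as $\ep\downarrow0$, so one of them contains $\partial B$. For this $\ep$, since $u_\ep(z)+\psi(z)\geq k$, the maximum of $u_\ep+\psi$ over $B$ is attained in the interior. This contradicts $L_\ep(u_\ep+\psi)>0$.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{CRT}. For $0<\ep\leq1$ put $\al_\ep=\al+\ep g>0$. A subscript $\ep$ on $F$ or $\Phi$ means evaluation at $\al_\ep$, and we define
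\[
L_\ep=F_\ep^{ij}\n_i\n_j .
\]
Fix $\Om\Subset M$. Constants $C$ and $\theta$ may depend on $\Om$, but not on $\ep$ or on the point of $\Om$. The tensors $\al(x)+tg$ with $x\in\bar\Om$ and $0\leq t\leq1$ form a compact subset of the domain of $F$. Hence, on $\Om$,
\begin{equation}\label{elliptic}
\theta g^{-1}\leq(F_\ep^{ij})\leq\theta^{-1}g^{-1}
\end{equation}
for some $\theta>0$, and
\begin{equation}\label{lipschitz}
\abs{F_\ep^{ij}-F^{ij}}+\abs{F_\ep^{ij,kl}-F^{ij,kl}}+\abs{\Phi_\ep^{ij,kl}-\Phi^{ij,kl}}\leq C\ep .
\end{equation}
We compute at a point of $\Om$, in an orthonormal eigenbasis $(e_a)$ of $\al$ with eigenvalues $\la_a\geq0$, and write $\mu_a=\la_a+\ep$. Indices always denote components of tensors in this basis, so that $\n\al_{aa}=\n\al(e_a,e_a)$. The index $a$ is summed only where indicated.

\begin{lemma}\label{alpha}
For every $a$,
\begin{equation}\label{alpha-ineq}
(L_\ep\al)_{aa}\leq2\sum_j\frac{F_\ep^{ik}\al_{aj;i}\al_{aj;k}}{\mu_j}+C\big(\mu_a+\abs{\n\al_{aa}}\big).
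\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\n_{e_a}\al$. Differentiate $F(\al,\cdot)=0$ twice along the geodesic in direction $e_a$, using a parallel frame:
\[
0=F^{ij}\al_{ij;aa}+F^{ij,kl}\eta_{ij}\eta_{kl}+2D_{x^a}F^{ij}\eta_{ij}+D^2_{xx}F(e_a,e_a).
\]
The Codazzi property and the Ricci identity give
\[
\al_{aa;ii}=\al_{ii;aa}+(\la_a-\la_i)K_{ia}.
\]
Since $(F^{ij})$ is diagonal, these two formulas and the definition of $\om_F$ yield
\begin{equation}\label{identity}
F^{ij}\al_{aa;ij}=(\Phi^{ij,kl}-F^{ij,kl})\eta_{ij}\eta_{kl}-\om_F(\al)(\eta,e_a)+\la_a\sum_iF^{ii}K_{ia}.
\end{equation}
By \eqref{hypothesis}, the last two terms add up to at most $C(\la_a+\abs{\n\al_{aa}})$. In the other terms we evaluate the coefficients at $\al_\ep$ instead of $\al$. By \eqref{lipschitz} this costs at most $C\ep$, because $\n\al$ and $\n^2\al$ are bounded on $\Om$. Thus
\[
(L_\ep\al)_{aa}\leq(\Phi_\ep^{ij,kl}-F_\ep^{ij,kl})\eta_{ij}\eta_{kl}+C\big(\mu_a+\abs{\n\al_{aa}}\big).
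\]
Now apply \eqref{concavity} at $\be=\al_\ep$, and note that $\eta_{ij}=\al_{aj;i}$ by the Codazzi property.
\end{proof}

The sum in \eqref{alpha-ineq} is exactly the term produced by differentiating an inverse twice. This gives the key estimate.

\begin{thm}\label{key}
Let $P=\ep\al_\ep^{-1}$ and $u_\ep=\tr P^2$. Then $L_\ep u_\ep\geq-C$ in $\Om$, with $C$ independent of $\ep\in(0,1]$.
\end{thm}

\begin{proof}
At the given point $P$ is diagonal, with $0<P_{aa}=\ep/\mu_a\leq1$. From $\n_iP=-\ep\,\al_\ep^{-1}(\n_i\al)\al_\ep^{-1}$ and one more differentiation,
\[
\n P_{aa}=-\frac{\ep}{\mu_a^2}\n\al_{aa},\qquad
(L_\ep P)_{aa}=\frac{\ep}{\mu_a^2}\Big(2\sum_j\frac{F_\ep^{ik}\al_{aj;i}\al_{aj;k}}{\mu_j}-(L_\ep\al)_{aa}\Big).
\]
Lemma~\ref{alpha} therefore says that
\[
(L_\ep P)_{aa}\geq-C\big(P_{aa}+\abs{\n P_{aa}}\big)\geq-C\big(1+\abs{\n P}\big).
\]
Together with \eqref{elliptic}, this gives
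\begin{align*}
\tfrac12L_\ep u_\ep&=\sum_aP_{aa}(L_\ep P)_{aa}+F_\ep^{ik}\langle\n_iP,\n_kP\rangle\\
&\geq-nC\big(1+\abs{\n P}\big)+\theta\abs{\n P}^2\geq-nC-\frac{n^2C^2}{4\theta}.\qedhere
\end{align*}
\end{proof}

\begin{rem}
It is pointed out in \cite{BIS} that the sum in \eqref{alpha-ineq} is singular as $\ep\to0$. For that reason the components of $\n\al$ belonging to small eigenvalues are removed there before \eqref{concavity} is applied, and are estimated separately. Here the sum cancels for each fixed $\ep$, so it never has to be estimated.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{CRT}]
The functions $u_\ep=\ep^2\tr\al_\ep^{-2}$ belong to $C^2(M)$, and
\[
u_\ep=\sum_a\Big(\frac{\ep}{\la_a+\ep}\Big)^2\ \searrow\ \dim\ker\al\qquad\text{as }\ep\downarrow0.
\]
By \eqref{elliptic} and Theorem~\ref{key}, Lemma~\ref{integer} applies. Hence $\dim\ker\al$ is constant.
\end{proof}

\begin{rem}
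The equation was used only to obtain \eqref{elliptic} and \eqref{alpha-ineq}, so the same proof gives the smooth case of the theorem of Bian and Guan \cite{BG}. Let $w\in C^4$ be a convex solution of $H(\n^2w,\n w,w,x)=0$ on a domain in $\bbR^n$. Assume that $H$ is smooth, that $(H^{ij})>0$, and that $(A,t,x)\mapsto H(A^{-1},p,t,x)$ is locally convex on $\{A>0\}$ for each $p$. Put $\al=\n^2w$ and $\eta=\n_{e_a}\al$. Let $Q$ be the second derivative of $H(A,p,t,x)$ with respect to $(A,t,x)$ in the direction $(\eta,w_{;a},e_a)$. Since $w_{;ia}=\la_a\delta_{ia}$ and $w_{;iaa}=\al_{aa;i}$, differentiating the equation twice gives
\[
H^{ij}\al_{aa;ij}\leq-Q+C\big(\la_a+\abs{\n\al_{aa}}\big).
\]
Evaluating $H^{ij}$ and $Q$ at $\al_\ep$ costs at most $C\ep$, and the convexity assumption at $A=\al_\ep^{-1}$ gives $-Q_\ep\leq2\sum_j\mu_j^{-1}H_\ep^{ik}\eta_{ij}\eta_{kj}$. This is \eqref{alpha-ineq} with $H$ in place of $F$, so $\n^2w$ has constant rank.
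\end{rem}

\begin{thebibliography}{CGM07}

\bibitem[ALL97]{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem[And07]{And} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem[BG09]{BG} B.~Bian and P.~Guan, \emph{A microscopic convexity principle for nonlinear partial differential equations}, Invent. Math. \textbf{177} (2009), 307--335.

\bibitem[BCD17]{BCD} S.~Brendle, K.~Choi and P.~Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem[BIS23]{BIS} P.~Bryan, M.~N.~Ivaki and J.~Scheuer, \emph{Constant rank theorems for curvature problems via a viscosity approach}, Calc. Var. Partial Differential Equations \textbf{62} (2023), doi:10.1007/s00526-023-02442-5; arXiv:2012.03867.

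\bibitem[CF85]{CF} L.~Caffarelli and A.~Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. \textbf{52} (1985), 431--455.

\bibitem[CGM07]{CGM} L.~Caffarelli, P.~Guan and X.-N.~Ma, \emph{A constant rank theorem for solutions of fully nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{60} (2007), 1769--1791.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[GM03]{GM} P.~Guan and X.-N.~Ma, \emph{The Christoffel--Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. \textbf{151} (2003), 553--577.

\bibitem[KL87]{KL} N.~J.~Korevaar and J.~L.~Lewis, \emph{Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Rational Mech. Anal. \textbf{97} (1987), 19--32.

\bibitem[OY25]{OY} W.~J.~Ogden and Y.~Yuan, \emph{A constant rank theorem for special Lagrangian equations}, Calc. Var. Partial Differential Equations \textbf{64} (2025), Paper No.~250.

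\bibitem[Sch18]{Sch} J.~Scheuer, \emph{Isotropic functions revisited}, Arch. Math. \textbf{110} (2018), 591--604.

\bibitem[SW16]{SW1} G.~Sz\'ekelyhidi and B.~Weinkove, \emph{On a constant rank theorem for nonlinear elliptic PDEs}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 6523--6532.

\bibitem[SW21]{SW2} G.~Sz\'ekelyhidi and B.~Weinkove, \emph{Weak Harnack inequalities for eigenvalues and constant rank theorems}, Comm. Partial Differential Equations \textbf{46} (2021); arXiv:2010.10692.

\end{thebibliography}

\end{document}
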